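\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathbf X}
\newcommand{\F}{\mathcal F}
\newcommand{\Sh}{\mathcal S}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title{Sharp integral tests for non-explosion of RDEs\\ and strong completeness of SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast the drift, the noise coefficient and the derivatives of the noise
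coefficient of a rough differential equation may grow before explosion becomes possible.
The answer is an integral test of Osgood type. It covers every H\"older exponent
$\alpha\in(0,1)$ and is necessary as well as sufficient, up to a logarithmic factor when
$1/\alpha$ is an integer. For It\^o equations with locally Lipschitz coefficients we obtain
an exact test for strong completeness. It shows that a globally Lipschitz noise coefficient
and a locally Lipschitz drift of linear growth generate a global flow, which answers a
question of Li and Scheutzow. For additive noise, the critical size of the rotational drift
is $|x|^3\log^2|x|$.
\end{abstract}

\tableofcontents

\section{Introduction}

Osgood's test settles the explosion problem for ordinary differential equations. If the
outward velocity at radius $r$ is at most $f(r)$, then solutions are global provided that
$\int^\infty \mathrm dr/f(r)=\infty$. An irregular driving signal changes this, because it can
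turn rotation of the drift, or oscillation of the noise coefficient, into outward motion.
Li and Ying \cite{LY25} gave sufficient conditions for non-explosion which allow for both
effects. We look for the exact analogue of Osgood's test in their two problems.
\begin{enumerate}
\item Global existence, in a Hilbert space $H$, for the rough differential equation (RDE)
\begin{equation}\label{eq:rde}
\mathrm dx_t=b(t,x_t)\dd t+\sigma(x_t)\dd\X_t ,
\end{equation}
where $\X$ is an $\alpha$-H\"older rough path.
\item Strong completeness, in $\R^d$, of the It\^o stochastic differential equation (SDE)
\begin{equation}\label{eq:sde}
\mathrm dx_t=b(x_t)\dd t+\sigma(x_t)\dd W_t ,
\end{equation}
where $W$ is an $m$-dimensional Brownian motion for a filtration $(\F_t)$ satisfying the
usual conditions.
\end{enumerate}
The SDE is \emph{complete} if the solution from each fixed point is almost surely global.
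It is \emph{strongly complete} if, moreover, the solutions have a version $\phi_t(x)$ which
is almost surely continuous in $(t,x)\in\R_+\times\R^d$.

\subsection{Main results}

Write $\hat x=x/|x|$, and let $b^\perp=b-\langle \hat x,b\rangle\hat x$ be the rotational
part of the drift. We measure the coefficients on the shells $\Sh_R=\{R\le|x|\le 2R\}$.

\begin{definition}\label{def:profile}
A \emph{profile} of order $N\ge1$ at radius $R$ is a list $(f,B,a_0,\dots,a_N)$ with
$f,B\ge0$, $a_n>0$, $a_1\ge a_0/R$, and $a_n^2\le a_{n-1}a_{n+1}$ for $0<n<N$. The
coefficients \emph{obey} it if, on $\Sh_R$ and at all times,
\begin{equation}\label{eq:obey}
\langle\hat x,b\rangle\le f,\qquad |b^\perp|\le B,\qquad \|D^n\sigma\|\le a_n\quad(0\le n\le N).
\end{equation}
For $s\in[n,n+1]$ we put $a_s=a_n^{n+1-s}a_{n+1}^{s-n}$. With $p=1/\alpha$, the
\emph{speed} of the profile is
\begin{equation}\label{eq:speed}
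v_\alpha=f+a_0^{p-1}a_{p-1}+B^{1-\alpha}a_{1-\alpha}.
\end{equation}
\end{definition}

Any list of bounds can be enlarged to a profile. No bound is placed on the inward part of
$b$ or on its derivatives. The terms of \eqref{eq:speed} describe three ways to move
outwards. The solution can follow the drift. The driver can run small loops which exploit
oscillations of $\sigma$. Finally, the drift can carry the solution across an oscillation
of $\sigma$ between two opposite kicks of the driver.

For RDEs we take $N=\lfloor p\rfloor$. If $p$ is not an integer, put $v_\alpha^*=v_\alpha$.
If $p=N$, let $v_\alpha^*$ be \eqref{eq:speed} with its middle term multiplied by
\[
\Lambda=1+\log\frac{a_0a_N}{a_1a_{N-1}} .
\]
Note that $\Lambda=1$ when $(a_n)$ is a geometric sequence, as it is in \cite{LY25}.

\begin{mainthm}\label{thm:A}
Let $\alpha\in(0,1)$, let $\X$ be an $\alpha$-H\"older rough path (branched if $N\ge3$),
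and let $\sigma\in C^N$. Suppose that, for every $k$ in some set
$\mathcal I\subset\mathbb N$, the coefficients obey a profile at radius $2^k$ with speed
$v^*_{\alpha,k}$. If
\[
\sum_{k\in\mathcal I}\frac{2^k}{v^*_{\alpha,k}}=\infty ,
\]
then every solution of \eqref{eq:rde} on a bounded interval $[0,\xi)$ is bounded.
\end{mainthm}

In particular, a locally well-posed RDE satisfying this test is globally well posed. The
following special cases allow a direct comparison with \cite{LY25}.

\begin{corollary}\label{cor:LY}
Let $f\ge1$ be non-decreasing with $\int^\infty \mathrm dr/f(r)=\infty$, and suppose that
$\langle\hat x,b\rangle\le f$, where $f$ is evaluated at $|x|$. There is no explosion in any
of the following cases.
\begin{enumerate}
\item[(i)] For some $\kappa\in[0,1/N]$, $|b^\perp|\le f^{1+\kappa\alpha}$ and
$\|D^n\sigma\|\le f^{(1-n\kappa)\alpha}$ for $0\le n\le N$.
\item[(ii)] $\alpha\in(\frac13,\frac12)$ and, for some $\kappa\in[0,1]$, the bounds of
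{\rm(i)} hold for $b^\perp$, $\sigma$ and $D\sigma$, while
\[
\|D^2\sigma\|\le f^{\alpha+\kappa\alpha(3\alpha-1)/(1-2\alpha)}.
\]
\item[(iii)] $\sigma=\mathrm{Id}$, the driver is any $\alpha$-H\"older path, and
$|b^\perp|\le(1+|x|)f^{1/(1-\alpha)}$.
\end{enumerate}
\end{corollary}

The main theorem of \cite{LY25} is case (i) with $\alpha\in(\frac13,\frac12]$,
$\kappa<\frac12$, strictly smaller exponents for $\sigma$ and its derivatives, and $|b|$ in
place of $|b^\perp|$. In (ii) the permitted growth of $D^2\sigma$ increases with $\kappa$,
whereas in \cite{LY25} it decreases. In (iii) the exponent $1/(1-\alpha)$ replaces their
$1+\alpha$.

Brownian motion is not $\frac12$-H\"older. Nevertheless the test for $\alpha=\frac12$ holds
for SDEs, with no logarithmic loss and no second derivative of $\sigma$. For SDEs we take
$N=1$, use the Hilbert--Schmidt norm, and read the bound on $D\sigma$ in \eqref{eq:obey} as
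saying that $\sigma$ is $a_1$-Lipschitz on $\Sh_R$. The speed is then
\begin{equation}\label{eq:speedBM}
v=f+a_0a_1+\sqrt{a_0a_1B}.
\end{equation}

\begin{mainthm}\label{thm:B}
Let $b$ and $\sigma$ be locally Lipschitz. Suppose that, for every $k$ in some set
$\mathcal I\subset\mathbb N$, they obey a profile at radius $2^k$ with speed $v_k$ given by
\eqref{eq:speedBM}. If $\sum_{k\in\mathcal I}2^k/v_k=\infty$, then \eqref{eq:sde} is
strongly complete.
\end{mainthm}

For the converse, let the profile depend continuously on $r\ge1$. We call it
\emph{moderate} if each of its entries $g$ satisfies $g(r')\le Cg(r)$ for
$r/2\le r'\le2r$. The series in the theorems above then diverge exactly when the
corresponding integrals do.

\begin{mainthm}\label{thm:C}
Consider a moderate profile with $\int^\infty \mathrm dr/v_\alpha(r)<\infty$. In each case below
there are smooth autonomous coefficients on $\R^2$, obeying the profile up to a constant
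factor at all large radii, with the stated property.
\begin{enumerate}
\item[(i)] If $N=\lfloor1/\alpha\rfloor$, then \eqref{eq:rde} has an exploding solution for
some weakly geometric $\alpha$-H\"older rough path in $\R^5$.
\item[(ii)] If $\alpha=\frac12$ and $N=1$, then \eqref{eq:sde}, with $m=5$, is not strongly
complete.
\item[(iii)] If in {\rm(ii)} $a_0=1$ and $a_1=1/r$, then one can instead take $m=2$ and
$\sigma=\mathrm{Id}$.
\end{enumerate}
If $f=0$ and $a_0\lesssim r$, the equations in {\rm(ii)} and {\rm(iii)} are complete.
\end{mainthm}

Thus \emph{all SDEs with a given moderate profile are strongly complete if and only if}
\[
\int^\infty\frac{\mathrm dr}{f+a_0a_1+\sqrt{a_0a_1B}}=\infty .
\]
Likewise, $\int^\infty \mathrm dr/v_\alpha=\infty$ is necessary and sufficient for non-explosion
of all RDEs with a given moderate profile, provided that $1/\alpha$ is not an integer or
$\Lambda$ is bounded. In the remaining case Theorems~\ref{thm:A} and~\ref{thm:C} differ by
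the factor $\Lambda$, and we do not know whether that factor is needed.

\begin{corollary}\label{cor:table}
Let $b,\sigma$ be locally Lipschitz, with $\langle\hat x,b\rangle\lesssim r\log r$ for
large $r=|x|$. Each row of the following table implies strong completeness.
\begin{center}\upshape
\begin{tabular}{lccc}
\toprule
 & $\|\sigma\|$ & Lipschitz constant of $\sigma$ on $\Sh_r$ & $|b^\perp|$\\
\midrule
additive noise & $O(1)$ & $0$ & $O(r^3\log^2r)$\\
Lipschitz noise & $O(r)$ & $O(1)$ & $O(r\log^2r)$\\
bounded noise & $O(1)$ & $O(r\log r)$ & $O(r\log r)$\\
noise of linear growth & $O(r)$ & $O(\log r)$ & $O(r\log r)$\\
\bottomrule
\end{tabular}
\end{center}
In the first two rows the power of the logarithm in the last column cannot be raised, even
if $\langle x,b\rangle=0$. In the last two rows the power of the logarithm in the Lipschitz
constant cannot be raised, even if $b=0$.
\end{corollary}

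Indeed, $v\lesssim r\log r$ in each row, and each of these changes makes $1/v$ integrable.
The paper \cite{LS11} of Li and Scheutzow ends by asking whether an SDE has a global flow
when $\sigma$ is globally Lipschitz and $b$ is locally Lipschitz with linear growth. The
second row gives a positive answer. We know of no earlier one.

\subsection{Organization}
\begin{itemize}
\item Section~\ref{sec:background} discusses earlier work and the origin of the methods.
\item Section~\ref{sec:ode} proves a deterministic one-step estimate for ODEs with forcing.
\item Sections~\ref{sec:rde} and~\ref{sec:sde} deduce Theorems~\ref{thm:A}
and~\ref{thm:B} from it.
\item Section~\ref{sec:sharp} constructs the examples for Theorem~\ref{thm:C}.
\end{itemize}

\subsection{Notation}
The closed ball with centre $x$ and radius $r$ is $U(x,r)$. Constants $c,C>0$ may change
from line to line, and $\asymp$ means that both $\lesssim$ and $\gtrsim$ hold. A dyadic
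interval is an interval $I=[j2^{-n},(j+1)2^{-n}]\subset[0,1]$. Its left and right halves
are $I^-$ and $I^+$. For $I=[u,w]$ we write $x(I)=x_u$ and $\eta_I=\eta_w-\eta_u$.
A \emph{crossing} of $\Sh_R$ by a path $x$ is an interval $[t_0,t_1]$ on which
$5R/4\le|x|\le7R/4$, with $|x_{t_0}|=5R/4$ and $|x_{t_1}|=7R/4$.

\section{Background}\label{sec:background}

\subsection{Strong completeness}

Globally Lipschitz coefficients generate a continuous flow \cite{Kun90}, whereas smooth
bounded ones need not \cite{LS11}. Li \cite{Li94} derived criteria from moments of the
derivative flow. Fang, Imkeller and Zhang \cite{FIZ07} allowed local Lipschitz constants
$O(\log r)$ for $b$ and $O(\sqrt{\log r})$ for $\sigma$. These hypotheses give
$v\lesssim r\log r$, so they fall under Theorem~\ref{thm:B}. The criteria of \cite{Li94}
and \cite{SS17} which use one-sided Lipschitz bounds on $b$ rest on different information
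and are not contained in ours. Criteria with no quantitative regularity of $b$ came from
rough paths \cite{RS17,LY25}, at the price of bounds on higher derivatives of $\sigma$.

For additive noise, Scheutzow and Schulze \cite{SS17} allowed quadratic growth of
$b^\perp$, and Li and Ying allowed $|b^\perp|\lesssim r^{5/2-\eps}$ when the radial growth
is linear. Chemnitz, Engel and Scheutzow \cite{CES26} recently studied the planar drift
$-x+\rho(|x|)Jx$, where $J$ is a quarter turn. They proved that strong completeness is
decided by $\int^\infty|\rho'|^{-1/3}\dd r$ when $|\rho'|$ is increasing and suitably
regular. Their exploding examples have $|b|/r^5\to\infty$. Thus the critical exponent for
$|b^\perp|$ was known to lie between $5/2$ and $5$. Corollary~\ref{cor:table} shows that it
is $3$.

\subsection{Rough differential equations}

For $b=0$ and $\alpha>\frac13$, Davie \cite[Section~6]{Dav07a} proved a sharp integral test
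in terms of a bound on $\sigma$ and one H\"older bound of higher order. The middle term of
\eqref{eq:speed} extends his test to all $\alpha$ and to separate bounds on each derivative.
Unbounded coefficients with bounded derivatives were treated in \cite{BC20}, and unbounded
drifts with bounded $\sigma$ in \cite{RS17}. Ying \cite{Yin26} extended \cite{LY25} to
branched rough paths, gave exploding examples, and found that growth of $\sigma$ can be
traded against decay of its derivatives. In Theorem~\ref{thm:A} this trade-off is expressed
by $a_0^{p-1}a_{p-1}$, and Theorem~\ref{thm:C} shows how far it can go. The estimates of
\cite{BCMW22} exploit a strongly dissipative drift, which we do not attempt here.

Several of our tools are borrowed. Dyadic shells are used as in \cite{Dav07a}. Treating the
noise integral as a forcing, and subtracting it before differentiating the radius, follows
\cite{LY25}. The first half of Lemma~\ref{lem:step} is a sewing argument, see
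\cite{Dav07a,FH20}. Comparing a trajectory with a H\"older continuous flow along dyadic
intervals is an idea from the theory of path-by-path uniqueness \cite{Dav07b,Sha16}. The
two-point argument in Section~\ref{sec:sharpSDE} goes back to Cranston, Scheutzow and
Steinsaltz \cite{CSS99}, and \cite{CES26} used such a scheme to prove blow-up by shear.

\section{ODEs with forcing}\label{sec:ode}

\subsection{A one-step estimate}

In the next lemma, $\Xi_I(y)$ is the predicted increment of the forcing over $I$ when the
path starts at $y$. The last conclusion is what allows an arbitrarily strong inward drift.

\begin{lemma}\label{lem:step}
For each $\gamma\in(0,1)$ there is $K\ge1$ such that the following holds for
$0<\lambda\le1/(4K)$. Let $[t,t']\subset[0,1]$, and let
$x_u=x_t+\int_t^u\beta_w\dd w+\eta_u$ be a continuous path in $H$ on $[t,t']$ with
\[
|x_u|\ge2,\qquad\langle\hat x_u,\beta_u\rangle\le\lambda,\qquad|\beta_u^\perp|\le\tfrac14,
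\qquad\int_t^{t'}|\beta_u|\dd u\le1 .
\]
Suppose that there are maps $\Xi_I:H\to H$, indexed by the dyadic intervals
$I\subset[t,t')$, and numbers $\lambda_n\ge0$ with $\sum_{n\ge0}\lambda_n\le\lambda$, such
that for $|I|=2^{-n}$ and $y,y'\in U(x_t,2)$:
\begin{enumerate}
\item[(a)] $|\Xi_I(y)|\le\lambda|I|^\gamma$;
\item[(b)] $|\Xi_I(y)-\Xi_{I^-}(y)-\Xi_{I^+}(y')|
\le\lambda_n\big(|I|+|y'-y-\Xi_{I^-}(y)|\big)$;
\item[(c)] $\max_{|I|=2^{-n}}|\eta_I-\Xi_I(x(I))|=o(2^{-n})$ as $n\to\infty$.
\end{enumerate}
Then $|x_{t'}-x_t|\le2$ and $|x_{t'}|\le|x_t|+K\lambda$. If $\int_t^{t'}|\beta_u|\dd u=1$,
then also $|x_{t'}|\le|x_t|-\frac12$.
\end{lemma}

\begin{proof}
Put $K_0=4+2/(1-2^{-\gamma})$ and $K=2K_0+2$. Let $t''$ be the first time at which
$|\eta|=1$, or $t'$ if there is none. On $[t,t'']$ the path stays in $U(x_t,2)$. For dyadic
$I\subset[t,t'')$ put
\[
E(I)=|\eta_I-\Xi_I(x(I))|,\qquad\mu(I)=|I|+\int_I|\beta_u|\dd u .
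\]
Since $|x(I^+)-x(I)-\Xi_{I^-}(x(I))|\le\int_{I^-}|\beta|+E(I^-)$, hypothesis (b) gives
\begin{equation}\label{eq:rec}
E(I)\le E(I^-)+E(I^+)+2\lambda_n\mu(I)\qquad\text{whenever }E(I^-)\le\mu(I^-).
\end{equation}
Suppose that $E\le\mu$ on all proper dyadic subintervals of a dyadic interval $J$. Iterate
\eqref{eq:rec}, using that $\mu$ is additive. By (c), the sum of $E$ over the subintervals
of length $2^{-n}$ tends to zero. Therefore
\[
E(J)\le2\lambda\mu(J)\le\mu(J).
\]
By (c) again, $E\le\mu$ on all sufficiently short intervals. Induction on the length now
shows that the last display holds for every $J$.

For $u\le t''$, the maximal dyadic intervals contained in $(t,u)$ tile it, and there are at
most two of each length. Their total $\mu$-mass is at most $2$. By (a) and continuity,
$|\eta_u|\le K_0\lambda<1$. Hence $t''=t'$ and $|x_{t'}-x_t|\le2$.

The path $y=x-\eta$ is absolutely continuous and does not vanish. Moreover,
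$|\hat y-\hat x|\le2|\eta|/|x|\le K_0\lambda$. Integrating
$\frac{\mathrm d}{\mathrm du}|y_u|=\langle\hat y_u,\beta_u\rangle$ gives
\[
|x_{t'}|-|x_t|\le2K_0\lambda+\int_t^{t'}\langle\hat x_u,\beta_u\rangle\dd u .
\]
The integral is at most $\lambda$, which proves the second conclusion. We also have
$|\beta|\le|\langle\hat x,\beta\rangle|+\frac14\le2\lambda-\langle\hat x,\beta\rangle+\frac14$.
So if $\int|\beta|=1$, the right-hand side is at most $K\lambda+\frac14-1\le-\frac12$.
\end{proof}

\subsection{Normalisation}\label{sec:norm}

Fix a profile at radius $R$ and $\eps\in(0,1)$. Let $v$ denote $v_\alpha^*$ for an RDE and
\eqref{eq:speedBM} for an SDE. First replace $a_n$ by $100^na_n$. This changes $v$ by a
bounded factor and makes $L:=a_0/a_1\le R/100$.

Next measure length in units of $L$, time in units of $h$, and the driver in units of
$h^\alpha$. This preserves the H\"older norm of a rough path and, for $\alpha=\frac12$, the
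law of Brownian motion. It transforms
\[
(R,\ f,\ B,\ a_s,\ v)\quad\text{into}\quad(R/L,\ fh/L,\ Bh/L,\ a_sL^{s-1}h^\alpha,\ vh/L).
\]
In particular, $R/v$ transforms as a time. Choose $h$ so that $vh^{1-\alpha}=\eps a_0$. In
proving that crossings take time at least $cR/v$, we may therefore assume that
\begin{equation}\label{eq:norm}
a_0=a_1=:\ell,\qquad v=\eps\ell,\qquad R\ge100 .
\end{equation}
By log-convexity $a_s\ge\ell$, with equality for $s\le1$. Consequently
\begin{equation}\label{eq:small}
f\le\eps\ell,\qquad B^{1-\alpha}\le\eps,\qquad\ell^{p-1}\le\eps .
\end{equation}

\section{Non-explosion of RDEs}\label{sec:rde}

\subsection{Preliminaries on rough paths}

If $N\le2$, the driver takes values in a Banach space. It is a H\"older path $X$ when
$N=1$, and a rough path $(X,\mathbb X)$, not necessarily geometric, when $N=2$. We put
\[
\Xi^1_{s,t}(y)=\sigma(y)X_{s,t},\qquad\Xi^2_{s,t}(y)=D\sigma(y)\sigma(y)\mathbb X_{s,t}.
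\]
If $N\ge3$, it is a branched rough path over $\R^m$ \cite{Gub10,HK15}. This includes weakly
geometric rough paths. We then put
\[
\Xi^j_{s,t}(y)=\sum_{|\mathfrak t|=j}
\frac{\langle\X_{s,t},\mathfrak t\rangle}{\operatorname{sym}(\mathfrak t)}\,\sigma_{\mathfrak t}(y).
\]
The sum runs over labelled rooted trees with $j$ vertices, $\operatorname{sym}$ is the
symmetry factor, and
$\sigma_{[\mathfrak t_1\cdots\mathfrak t_k]_i}
=D^k\sigma_i(\sigma_{\mathfrak t_1},\dots,\sigma_{\mathfrak t_k})$.
In all cases, a term of $\Xi^j$ contains $j$ copies of $\sigma$, which carry $j-1$
derivatives in total. Write $\Xi^{\le n}=\sum_{j\le n}\Xi^j$ and $\Xi=\Xi^{\le N}$. Let
$\|\X\|$ be the least $M$ such that, on the time interval considered, the components of
$\X_{s,t}$ of degree $j\le N$ are bounded by $(M|t-s|^\alpha)^j$.

Following Davie, a \emph{solution} of \eqref{eq:rde} is a continuous path $x$ along which
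$b$ is locally integrable and for which, locally uniformly in time,
\begin{equation}\label{eq:davie}
x_t-x_s=\int_s^tb(u,x_u)\dd u+\Xi_{s,t}(x_s)+o(t-s).
\end{equation}
Solutions in the sense of controlled rough paths have this property, by the remainder
estimate for the rough integral \cite{FH20,HK15}. We shall use the following standard
estimate. Constants in this section depend only on $\alpha$ and, if $N\ge3$, on $m$.

\begin{lemma}\label{lem:taylor}
Let $\|\X\|\le1$, $1\le n\le N$ and $s\le u\le t$. Suppose that
$\|D^j\sigma\|\le Sl^{-j}$ for $0\le j\le n$ on a convex set containing $y$ and
$y+\Xi^{\le n}_{s,u}(y)$. If $\rho:=S|t-s|^\alpha\le l$, then
\[
\Delta_n:=\big|\Xi^{\le n}_{s,t}(y)-\Xi^{\le n}_{s,u}(y)
-\Xi^{\le n}_{u,t}\big(y+\Xi^{\le n}_{s,u}(y)\big)\big|\le C\rho^{n+1}l^{-n}.
\]
\end{lemma}

\begin{proof}
Expand $\Xi^j_{u,t}$ around $y$ to order $n-j$, with integral remainder. Only derivatives
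of $\sigma$ up to order $n$ occur. The terms of total degree at most $n$ in $\X$ cancel by
Chen's relation. For $n\le2$ this is immediate, and in general it is the composition rule
for Butcher series \cite{HW74,Gub10}. Each remaining term has some degree $k\ge n+1$ and
contains $k$ copies of $\sigma$ with $k-1$ derivatives. It is therefore at most
$Cl(\rho/l)^k$.
\end{proof}

\subsection{Lower bound on the crossing time}

\begin{proposition}\label{prop:rde}
If the coefficients obey a profile at radius $R$, then every crossing of $\Sh_R$ by a
solution of \eqref{eq:rde} lasts at least $c\,(1\vee\|\X\|)^{-p}R/v_\alpha^*$.
\end{proposition}

\begin{proof}
Multiply $\sigma$ by $M=1\vee\|\X\|$ and dilate $\X$ by $1/M$. This multiplies
$v_\alpha^*$ by at most $M^p$, so we may assume that $\|\X\|\le1$. Normalise as in
\eqref{eq:norm}, with $\eps$ to be chosen. Put $\Lambda=1$ if $p$ is not an integer. Then
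\begin{equation}\label{eq:key}
\Lambda\,\ell^{p-1}a_{p-1}\le\ell .
\end{equation}
We check (a) and (b) of Lemma~\ref{lem:step} at points of a crossing, with $\gamma=\alpha$
and $\lambda=C\ell$. All estimates take place in a ball of radius $3$ contained in $\Sh_R$.
Write $\tau=|I|\le1$.

\emph{Step 1: size.} Log-convexity gives $a_ia_j\le a_0a_{i+j}$. Hence, for $1\le j\le N$,
\begin{equation}\label{eq:Xi}
|\Xi_I^j|\le C\ell^{j-1}a_{j-1}\tau^{j\alpha},\qquad
\|D\Xi_I^j\|\le C\ell^{j-1}a_j\tau^{j\alpha}.
\end{equation}
The function $s\mapsto\ell^sa_s$ is log-convex. It equals $\ell$ at $s=0$ and is at most
$\ell$ at $s=p-1$. Thus $\ell^ja_j\le\ell$ for $j\le N-1$. It follows that
$|\Xi^j_I|\le C\ell\tau^\alpha$ for every $j$, which gives (a), and that
$\|D\Xi_I^{\le N-1}\|\le C$. For small $\eps$ the points $y+\Xi_{I^-}^{\le n}(y)$ thus lie in
the ball of radius $3$.

\emph{Step 2: the defect.} For $1\le n\le N$ let $l=(\ell/a_n)^{1/n}$. Then
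$a_j\le\ell\,l^{-j}$ for $j\le n$. Apply Lemma~\ref{lem:taylor} on $I=I^-\cup I^+$, with
$\rho=\ell\tau^\alpha$, to get
\[
\Delta_n\le C\ell^na_n\tau^{(n+1)\alpha}.
\]
If $\rho>l$ the lemma does not apply, but the same bound follows from $\Delta_n\le C\rho$.
By Step 1 we also have $\Delta_N\le\Delta_{N-1}+C\sup|\Xi^N|$, where $\Delta_0=0$ and the
supremum is over the ball and the intervals $I,I^\pm$. Therefore $\Delta_N\le C\tau D_0(\tau)$,
with
\[
D_0(\tau)=\min\big\{\ell^{N-1}a_{N-1}\tau^{N\alpha-1},\ \ell^Na_N\tau^{(N+1)\alpha-1}\big\}.
\]

\emph{Step 3: moving the base point.} By \eqref{eq:Xi},
$|\Xi_{I^+}^j(z)-\Xi_{I^+}^j(z')|\le C(\tau+|z-z'|)D_j(\tau)$, with
\[
D_j(\tau)=\ell^{j-1}\min\big\{a_{j-1}\tau^{j\alpha-1},\ a_j\tau^{j\alpha}\big\}.
\]
Hence (b) holds with $\lambda_n=C\sum_{j=0}^ND_j(2^{-n})$.

\emph{Step 4: summation.} For $P,Q,\delta>0$ and $\delta'\ge0$, splitting the sum where the
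two terms are equal gives
\[
\sum_{\tau=2^{-n}\le1}\min\{P\tau^{-\delta'},Q\tau^\delta\}\lesssim
\begin{cases}
P^{\delta/(\delta+\delta')}Q^{\delta'/(\delta+\delta')},&\delta'>0,\\
P\,(1+\log^+(Q/P)),&\delta'=0 .
\end{cases}
\]
The case $\delta'=0$ occurs only when $p=N$, for $D_0$ and $D_N$. Then
$Q/P\le a_N/a_{N-1}$, and in our units $\Lambda=1+\log(a_N/a_{N-1})$. So the sums of $D_0$,
and of $D_N$ if $p=N$, are at most $C\Lambda\ell^{p-1}a_{p-1}\le C\ell$.

For $1\le j<p$ the sum of $D_j$ is at most $C\ell^{j-1}a_{j(1-\alpha)}$. As a function of
the real variable $j\in[1,p]$, the quantity $\ell^{j-1}a_{j(1-\alpha)}$ is log-convex. It
equals $\ell$ at $j=1$, and it is at most $\ell$ at $j=p$ by \eqref{eq:key}. Thus
$\sum_n\lambda_n\le C\ell$.

\emph{Step 5: conclusion.} Take $\lambda=C\ell$ with $C\ge1$. By \eqref{eq:small} we can
fix $\eps$ so that $K\lambda\le\frac14$, $f\le\lambda$ and $B\le\frac14$. Hypothesis (c)
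is \eqref{eq:davie}. Cut a crossing $[t_0,t_1]$ into $\lceil t_1-t_0\rceil$ intervals of
length at most $1$. Cut each of these into pieces on which $\int|b|=1$, followed by one
piece on which $\int|b|\le1$. By Lemma~\ref{lem:step}, the radius decreases over pieces of
the first kind and increases by at most $K\lambda$ over the last piece. Hence
$R/2\le K\lambda\lceil t_1-t_0\rceil$. It follows that
$t_1-t_0\ge R/(4K\lambda)=cR/v_\alpha^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
An unbounded solution on $[0,\xi)$ crosses every shell $\Sh_{2^k}$ with $2^k>|x_0|$, and
these crossings are disjoint in time. By Proposition~\ref{prop:rde}, their total duration
is infinite. This is impossible if $\xi<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LY}]
Let $F_k=f(2^{k+1})$. Since $f$ is monotone, $\sum_k2^k/F_k=\infty$. In (i) and (ii) the
exponents are non-negative, so the bounds hold on $\Sh_{2^k}$ with $F_k$ in place of $f$.
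They form a profile if $F_k^{\kappa\alpha}\le2^k$, and substitution gives
$v^*_{\alpha,k}\le3F_k$. The other indices contribute a finite amount to $\sum_k2^k/F_k$,
because $\kappa\alpha<1$. In (iii) take $a_n=2^{-kn}$, which gives
$v^*_{\alpha,k}\lesssim F_k$. Here $\Xi_I=X_I$, so no higher levels of the driver are used.
\end{proof}

\section{Strong completeness of SDEs}\label{sec:sde}

We now apply Lemma~\ref{lem:step} with the exact flow of the driftless equation in place of
a Taylor expansion. H\"older continuity of that flow is enough. Throughout the section $K$
is the constant for $\gamma=\frac13$, and constants depend only on $d$ and $m$ unless
stated otherwise.

\subsection{Local estimates}

\begin{lemma}\label{lem:local}
For each $\delta\in(0,1)$ there are $A\ge1$ and $\eps>0$ with the following property. In
the normalisation \eqref{eq:norm}, the number $\lambda=A\ell$ satisfies
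$K\lambda\le\frac14$. Moreover, for every finite stopping time $s$ and every $z\in\R^d$
there is a stopping time $T(s,z)\in[s,s+1]$ such that:
\begin{enumerate}
\item[(i)] $\PP(T(s,z)<s+1\mid\F_s)\le\delta$.
\item[(ii)] For each solution $x$ of \eqref{eq:sde}, almost surely, the conclusions of
Lemma~\ref{lem:step} hold, with $\beta=b(x)$, on every interval $[t,t']\subset[s,T(s,z)]$
on which $x$ stays in $\Sh_R$, $|x_t-z|\le\frac12$ and $\int_t^{t'}|b(x_u)|\dd u\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the strong Markov property of $W$ we may shift time so that $s=0$. By Kirszbraun's
theorem and truncation, $\sigma|_{\Sh_R}$ extends to a function $\bar\sigma$ on $\R^d$ which
is bounded by $\ell$ and $\ell$-Lipschitz. For dyadic $I$, let $\psi_I$ be the solution map
over $I$ of $\mathrm dy=\bar\sigma(y)\dd W$, and put $\Xi_I(y)=\psi_I(y)-y$. These maps are
independent of $\F_0$. They have continuous versions, and
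$\psi_I=\psi_{I^+}\circ\psi_{I^-}$ almost surely.

Let $q=4d+4$. Since $\ell\le1$, the Burkholder--Davis--Gundy (BDG) and Gr\"onwall
inequalities give
\[
\|\Xi_I(y)\|_{L^q}\le C\ell|I|^{1/2},\qquad
\|\Xi_I(y)-\Xi_I(y')\|_{L^q}\le C\ell|I|^{1/2}|y-y'| .
\]
Let $\Theta_I$ be the supremum plus the $\frac34$-H\"older seminorm of $\Xi_I$ on $U(z,4)$.
Kolmogorov's criterion gives $\|\Theta_I\|_{L^q}\le C\ell|I|^{1/2}$. Call $I$ \emph{bad} if
$\Theta_I>\lambda|I|^{1/3}/20$. The probability that some interval is bad is at most
\[
\sum_{n\ge0}2^n(C/A)^q2^{-nq/6},
\]
which is at most $\delta$ for large $A$. Having fixed $A$, use \eqref{eq:small} to choose
$\eps$ so that $K\lambda\le\frac14$ and $B\le\frac14$. Also $f\le\lambda$. Let $T(s,z)$ be
the infimum of the right endpoints of the bad intervals, or $1$ if there are none. This is
a stopping time, and it satisfies (i).

Let $[t,t']$ be as in (ii). No dyadic $I\subset[t,t')$ is bad, so (a) holds. Put
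$\mu=|y'-\psi_{I^-}(y)|$. By the flow property, the left-hand side of (b) equals
\[
|\Xi_{I^+}(\psi_{I^-}(y))-\Xi_{I^+}(y')|\le\frac\lambda{20}|I|^{1/3}\mu^{3/4}
\le\frac\lambda{20}|I|^{1/12}(|I|+\mu).
\]
Thus (b) holds with $\lambda_n=\lambda2^{-n/12}/20$, and $\sum_n\lambda_n\le\lambda$.

It remains to check (c) for $\eta=\int\sigma(x)\dd W$. Let $G_I$ be the event that $x$
exists and stays in $\Sh_R$ during $I$. Compare $x$ with the driftless solution started
from $x(I)$ at the left endpoint of $I$, until $x$ leaves $\Sh_R$. The two equations have
the same noise coefficient, and their drifts differ by at most $\sup_{\Sh_R}|b|<\infty$. By
Gr\"onwall's inequality the distance between the solutions is $O(|I|)$ in $L^8$. The BDG
inequality then gives
\[
\big\|\mathbf 1_{G_I}\big(\eta_I-\Xi_I(x(I))\big)\big\|_{L^8}=O(|I|^{3/2}).
\]
The constant here may depend on $b$, which is harmless because (c) is qualitative. The
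series $\sum_I\mathbf 1_{G_I}|I|^{-10}|\eta_I-\Xi_I(x(I))|^8$ has finite expectation. So,
almost surely, $\mathbf 1_{G_I}|\eta_I-\Xi_I(x(I))|=O(|I|^{5/4})$ uniformly in $I$. This
proves (c).
\end{proof}

\subsection{Lower bound on the crossing time}

A union bound over all locations in the shell would lose a logarithm. We take a union bound
over the possible routes through the shell instead.

\begin{proposition}\label{prop:sde}
Suppose that the coefficients obey a profile at radius $R$. Let $(x^j)$ be a countable
family of maximal solutions of \eqref{eq:sde}, and let $s_0$ be a finite stopping time. On
the event that all $x^j_{s_0}$ are defined and lie in $U(0,R)$,
\[
\PP\big(\text{some $x^j$ reaches radius $7R/4$ during }[s_0,s_0+cR/v]\ \big|\ \F_{s_0}\big)\le\tfrac12 .
\]
\end{proposition}

\begin{proof}
Normalise as in Lemma~\ref{lem:local}, with $\delta$ to be chosen. Let
$\mathbb L=d^{-1/2}\mathbb Z^d$, and let $z(x)$ be a nearest point of $\mathbb L$ to $x$, so
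that $|x-z(x)|\le\frac12$. Put $n=\lfloor R/(4K\lambda)\rfloor$, and note that $R\le2n$.

A \emph{route} is a sequence $(z_1,\dots,z_n)$ in $\mathbb L$ with $|z_1|\le2R$ and
$\sum_i|z_{i+1}-z_i|\le5n$. The number of routes is at most
\[
(CR)^d\,e^{5n}\Big(\sum_{z\in\mathbb L}e^{-|z|}\Big)^{n-1}\le C_1^n ,
\]
where $C_1$ depends only on $d$. A route determines stopping times $s_i=T(s_{i-1},z_i)$.
Call it \emph{fast} if $s_n\le s_0+n/2$. In that case at least $n/2$ of its steps are
shorter than $1$. By Lemma~\ref{lem:local}(i), a given route is fast with conditional
probability at most $2^n\delta^{n/2}$. Fix $\delta$ so that $2C_1\sqrt\delta\le\frac12$.
Then the conditional probability that a fast route exists is at most $\frac12$.

Since $n/2\ge cR/v$, it suffices to find a fast route whenever some $x=x^j$ has a crossing
$[t_0,t_1]\subset[s_0,s_0+n/2]$. We use Lemma~\ref{lem:local}(ii) for countably many
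solutions, stopping times and lattice points, so it holds for all of them simultaneously.

We move a time $u$ forward from $t_0$, in $n$ stages. At the start of stage $i$ we will
have $s_{i-1}\le u<t_1$. During the stage we proceed as follows.
\begin{itemize}
\item Put $z=z(x_u)$ and $u'=u\vee(T(s_{i-1},z)\wedge t_1)$.
\item If $\int_u^{u'}|b(x_w)|\dd w>1$, advance $u$ until this integral has accumulated the
value $1$, and return to the previous item. Call this move a \emph{descent}. It lowers
$|x_u|$ by at least $\frac12$.
\item Otherwise put $z_i=z$ and $s_i=T(s_{i-1},z_i)$, advance $u$ to $u'$, and end the
stage. This move raises $|x_u|$ by at most $K\lambda$.
\end{itemize}
Each stage ends, because $b(x)$ is integrable on $[t_0,t_1]$. After stage $i\le n$ we have
$|x_u|\le5R/4+iK\lambda<7R/4$. Hence $u<t_1$, and therefore $u\ge s_i$. This continues the
induction, and it gives $s_n<t_1\le s_0+n/2$.

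Finally, $|x_u|\ge5R/4$ throughout, so the number of descents is at most
$2nK\lambda\le n$. There are thus at most $2n$ moves, and each displaces $x_u$ by at most
$2$. Hence $\sum_i|z_{i+1}-z_i|\le4n+n$, and $(z_1,\dots,z_n)$ is a fast route.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Fix $\rho>0$, and let $(x^j)$ be the solutions started at the rational points of
$U(0,\rho)$. For $2^k>\rho$, define the stopping time
$\tau_k=\inf_j\inf\{t:|x_t^j|\ge2^k\}$. For $k\in\mathcal I$ put $c_k=1\wedge(c2^k/v_k)$,
so that $\sum c_k=\infty$. Proposition~\ref{prop:sde} shows that, on $\{\tau_k<\infty\}$,
\[
\E\big[e^{-(\tau_{k+1}-\tau_k)}\mid\F_{\tau_k}\big]\le\tfrac12(1+e^{-c_k})\le e^{-c_k/4}.
\]
Hence $\E e^{-\tau_k}\to0$, and $\tau_k\to\infty$ almost surely.

Let $\phi^{(k)}$ be the continuous flow of an SDE with globally Lipschitz coefficients that
agree with $b,\sigma$ on $U(0,2^k)$, see \cite{Kun90}. For $t<\tau_k$, all the flows
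$\phi^{(k')}$ with $k'\ge k$ agree at the rational points of $U(0,\rho)$. By continuity
they agree on the whole ball, and they map it into $U(0,2^k)$. So, almost surely, the
sequence $\phi^{(k)}$ is eventually constant on each compact subset of $\R_+\times\R^d$.
Its limit is a continuous global version of the solutions of \eqref{eq:sde}.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\subsection{The coefficients}

Only large radii matter, and all vector fields below are cut off smoothly near the origin.
An entry of a moderate profile is either positive or identically zero. Convolve the
logarithm of each positive entry, as a function of $\log r$, with a smooth even probability
density of compact support. This gives a comparable profile whose entries $g$ satisfy
$|g^{(j)}|\le C_jr^{-j}g$. It leaves powers of $r$ unchanged.

Except in part (iii), we also replace $a_n$ by $\eps_0^{-n}a_n$ for a small $\eps_0$ to be
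chosen. This changes the bounds and the speed only by constant factors, and it gives
\[
L:=a_0/a_1\le\eps_0r .
\]
The constants $c,C$ in the local estimates below do not depend on $\eps_0$.

We use polar coordinates $(r,\theta)$ with unit vectors $e_r,e_\theta$, and write
$\ee(\vartheta)=(\cos\vartheta,\sin\vartheta)$ and $R_k=2^k$. Let $\chi$ be smooth, equal to
$1$ on $[0.9,2.2]$ and supported in $(0.7,2.8)$. The driver consists of a scalar $X^0$ and
two planar blocks. Let $X^{[k]}$ be the first block for even $k$ and the second for odd
$k$. Given amplitudes $S_k$ and lengths $L_k$, put $n_k=\lceil R_k/L_k\rceil$ and consider
\begin{equation}\label{eq:model}
\mathrm dx=\Big(f(r)\dd t+\sum_k\chi(r/R_k)S_k\,\ee(n_k\theta)\cdot\mathrm dX^{[k]}\Big)e_r
+\Big(B(r)g(r)\dd t+\varsigma(r)\dd X^0\Big)e_\theta .
\end{equation}
The functions $g$ and $\varsigma$ are specified below. Cutoffs with the same parity have
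disjoint supports. If $L_k\le R_k$, the derivatives of order $n$ of the $k$th radial field
are $O(S_kL_k^{-n})$.

\subsection{An exploding RDE}

\begin{proof}[Proof of Theorem~\ref{thm:C}(i)]
Take $g=1$ and $\varsigma=a_0$. Evaluate the profile at $R_k$. We say that $k$ has type 1,
2 or 3 according to which term of \eqref{eq:speed} is largest, breaking ties arbitrarily.
For type 1 put $S_k=0$. For the other types put
\begin{align*}
&\text{type 2:}&L_k&=a_{N-1}/a_N,&S_k&=a_NL_k^N,&h_k&=(L_k/a_0)^p,\\
&\text{type 3:}&L_k&=L,&S_k&=a_0,&h_k&=L/B,
\end{align*}
and $\ell_k=S_kh_k^\alpha$. Log-convexity gives $L_k\le L$ and $S_kL_k^{-n}\le a_n$ for
$0\le n\le N$. So \eqref{eq:model} obeys the profile up to a constant. By substitution,
$\ell_k/h_k$ equals the largest term of \eqref{eq:speed}. We claim that
\begin{equation}\label{eq:scales}
fh_k\le\ell_k,\qquad\ell_k\le L_k,\qquad Bh_k\le L_k .
\end{equation}
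The first inequality is now clear. For type 2, the second follows from $S_k\le a_0$.
Comparing the last two terms of \eqref{eq:speed} gives
$(Bh_k/L)^{1-\alpha}\le S_k/a_0\le L_k/L\le1$, which implies the third. For type 3 the third
inequality is an equality, and the second follows from
$a_0h_k^{\alpha-1}\ge a_0^{p-1}a_{p-1}\ge a_0^pL^{1-p}$.

We build the driver and the solution together, in cycles, starting from a large radius.
Suppose that a cycle starts at $(r_0,\theta_0)$ with $R_k\le r_0<2R_k$. If $k$ has type 1,
the driver rests until $r=2R_k$. This takes time $O(R_k/v_\alpha(R_k))$.

Otherwise, measure time in units of $h_k$, and put $u=(r-r_0)/\ell_k$ and
$\vartheta=n_k(\theta-\theta_0)$. For a planar path $y$ starting at $0$, set
\[
\mathrm dX^{[k]}=h_k^\alpha\,\ee(n_k\theta_0)\dd y^1,\qquad
\mathrm dX^0=\frac{r_0}{n_ka_0(r_0)}\dd y^2 ,
\]
and let the other block rest. While $u$ stays bounded and $\eps_0$ is small,
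\eqref{eq:model} becomes
\[
\mathrm du=\beta_1\dd t+\cos\vartheta\dd y^1,\qquad
\mathrm d\vartheta=\beta_2\dd t+\big(1+O(\eps_0|u|)\big)\dd y^2 .
\]
By \eqref{eq:scales} we have $0\le\beta_1,\beta_2\le C$. For type 3 we also have
$\beta_2\ge c$.

For type 3, take $y^2=0$ and the feedback $y^1=\sin\vartheta$, until $\vartheta=2\pi$. This
takes time $\asymp1$, and $u$ increases by at least
$\int_0^{2\pi}\cos^2\vartheta\dd\vartheta=\pi$. The path $y$ is a loop on a line, so its
signature is trivial.

For type 2, let $w_0$ be the segment with increment $(1,0)$, and let $\omega$ be the segment
with increment $(0,\pi)$. Define $w_{j+1}=w_j*\omega*\bar w_j*\bar\omega$, where $*$ is
concatenation and a bar denotes reversal. Since $w_N$ is an $N$-fold iterated commutator,
its signature vanishes in degrees $1,\dots,N$. By induction,
\[
\int_{w_j}\cos(\vartheta_0+y^2)\dd y^1=2^j\cos\vartheta_0 .
\]
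Let $y$ traverse $w_N$ at constant speed in a small fixed time $\tau$. Then
$\vartheta=y^2+O(\tau+\eps_0)$. So $u$ increases by at least $1$ if $\tau$ and $\eps_0$ are
small.

Return to the original units. A cycle of type 2 or 3 lasts $\asymp h_k$ and raises $r$ by
$\asymp\ell_k$. During it, $X$ has Lipschitz constant $O(h_k^{\alpha-1})$. For type 2 this
uses $r_0/(n_ka_0(r_0))\asymp h_k^\alpha$. The cycles starting in $[R_k,2R_k)$ therefore
take total time $O(R_kh_k/\ell_k)=O(R_k/v_\alpha(R_k))$. These times are summable, so the
solution reaches infinity at a finite time $\xi$. Let the driver rest after $\xi$.

Finally, let $s<t<\xi$. Complete cycles do not contribute to the signature of $X$ on
$[s,t]$ up to degree $N$. There are at most two incomplete cycles, and in each of them the
path has length at most $Ch_k^{\alpha-1}\min(h_k,t-s)\le C(t-s)^\alpha$. Hence the
canonical lift of $X$ extends continuously past $\xi$ as a weakly geometric
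$\alpha$-H\"older rough path. On $[0,\xi)$ the driver is locally Lipschitz, so the solution
we constructed satisfies \eqref{eq:davie}.
\end{proof}

\subsection{SDEs which are not strongly complete}\label{sec:sharpSDE}

Let $v$ be given by \eqref{eq:speedBM}. Define the functions $h=(a_0/v)^2$ and
$\ell=a_0\sqrt h=vh$ of $r$. Then
\begin{equation}\label{eq:one}
\frac{fh}\ell+\frac\ell L+\sqrt{\frac{Bh}L}=1 .
\end{equation}
Put $g(r)=\sin\int_1^r\mathrm ds/\ell(s)$.

For part (ii), use \eqref{eq:model} as an It\^o equation driven by a Brownian motion in
$\R^5$, with
\[
S_k=a_0(R_k),\qquad L_k=L(R_k),\qquad\varsigma=a_0\ell g/L .
\]
We have $|\varsigma|\le a_0$ and $|\varsigma'|\le Ca_1$, so the profile is obeyed up to a
constant. For part (iii), use the same drift with $\sigma=\mathrm{Id}$, and put $n_k=1$. In
that case $L=r$ and $\ell=1/v$. Also $v/r\to\infty$, since $v$ is moderate and $1/v$ is
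integrable. In both cases, therefore, $\ell\le\eps_0r$ for large $r$.

If $f=0$ and $a_0\lesssim r$, then $\langle x,b\rangle=0$ and $\sigma$ has linear growth, so
the equation is complete. To disprove strong completeness we use the decreasing function
\[
G(r)=\int_r^\infty\frac{\mathrm ds}{v(s)} .
\]

\begin{lemma}\label{lem:two}
If $\eps_0$ is small enough, there is $c>0$ with the following property. For every large
$r_0$ there is $r_0'\in[r_0-7\ell(r_0),r_0]$ such that any two solutions with $|x^1_0|=r_0$
and $|x^2_0|=r_0'$ admit a stopping time $\zeta\le h(r_0)$ for which
\[
\E\,G\big(|x^1_\zeta|\vee|x^2_\zeta|\big)\le G(r_0)-c\,h(r_0).
\]
\end{lemma}

\begin{proof}
Evaluate the profile, $h$ and $\ell$ at $r_0\in[R_k,2R_k)$. Let $r_0'$ be the largest
$r\le r_0$ with $|g(r)|=1$ and $g(r)g(r_0)\le0$. For small $\eps_0$ we have
$r_0-r_0'\le7\ell$. Measure time in units of $h$, and put $u^i=(|x^i|-r_0)/\ell$ and
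$\vartheta^i=n_k\theta^i$. Let $\zeta$ be the first time at which
\[
t=1,\qquad\text{or}\qquad\max_i|u^i|=1/(20\eps_0),\qquad\text{or}\qquad u^2-u^1=1 .
\]
Up to time $\zeta$ both radii lie in $[0.95r_0,1.05r_0]$, and It\^o's formula gives
\begin{align*}
\mathrm du^i&=\beta^i\dd t+\bar S\,\ee(\vartheta^i)\cdot\mathrm dW+\mathrm d\mathsf m^i,\\
\mathrm d\vartheta^i&=P(u^i)\dd t+Q(u^i)\dd W^0+\rho^i\cdot\mathrm dW .
\end{align*}
Here $W$ is the rescaled block $X^{[k]}$, or the whole rescaled noise in case (iii). The
coefficients have the following properties.
\begin{itemize}
\item $\bar S\asymp1$ and $cfh/\ell\le\beta^i\le C$. The It\^o correction in $\beta^i$ is
non-negative.
\item The martingales $\mathsf m^i$ are driven by the other block, and
$\mathrm d\langle\mathsf m^i\rangle\le C\dd t$.
\item $P$ and $Q$ are $g$ times amplitudes of order $Bh/L$ and $(\ell/L)^2$ respectively.
They are bounded by $C$ and are $C$-Lipschitz in $u$.
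\item In case (ii), $\rho^i=0$. In case (iii), $Q=0$, $\mathsf m^i=0$ and
$|\rho^i|\le2\eps_0$.
\end{itemize}
Put $Y=u^1_\zeta\vee u^2_\zeta$. Clearly $\E Y^2\le C$. We claim that $\E Y\ge c$, with $c$
independent of $\eps_0$. This proves the lemma. Indeed, $|G''|\le C/(rv)$ and $\ell/v=h$, so
Taylor's formula gives
\[
G(r_0+\ell Y)\le G(r_0)-hY+C\eps_0hY^2 .
\]

To prove the claim, note that
\[
\E Y\ge\E\int_0^\zeta\beta^1\dd t+\PP(u^2_\zeta-u^1_\zeta=1).
\]
If $fh/\ell\ge\frac13$, the first term is at least $c$. This is because $\zeta<1$ requires
one of the $u^i$ to move by $\frac12$, so that $\E\zeta\ge c$. Otherwise, by \eqref{eq:one},
either $Bh/L\ge\frac19$ or $\ell/L\ge\frac13$. The latter can happen only in case (ii). We
now bound the second term from below.

\emph{Step 1: separating the phases.} By the choice of $r_0'$, there are constants
$c_1\in(0,\frac12)$ and $c_2>0$ such that the following holds while
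$\max_i|u^i-u^i_0|\le c_1$. If $Bh/L\ge\frac19$, then $P(u^1)-P(u^2)$ has constant sign and
modulus at least $c_2$. If $\ell/L\ge\frac13$, then $|Q(u^1)-Q(u^2)|\ge c_2$.

Let $Z=\vartheta^1-\vartheta^2$, and let $\delta>0$ be small. Let $T$ be the first time at
which
\[
\operatorname{dist}(Z,2\pi\mathbb Z)\ge\delta,\qquad\text{or}\qquad
\max_i|u^i-u_0^i|=c_1,\qquad\text{or}\qquad t=\tfrac12 .
\]
Then $T\le\zeta$, and $|Z-Z_0|\le2\delta$ up to time $T$. In the first case,
$c_2\E T\le|\E(Z_T-Z_0)|\le2\delta$. In the second case,
$(c_2^2-C\delta)\E T\le\E(Z_T-Z_0)^2\le4\delta^2$. Either way $\E T\le C\delta$, and hence
$\E(u^i_T-u^i_0)^2\le C\delta$. Fix $\delta$ so small that, with probability at least
$\frac12$,
\begin{equation}\label{eq:apart}
T<\tfrac12,\qquad\operatorname{dist}(Z_T,2\pi\mathbb Z)\ge\delta,\qquad\max_i|u^i_T|\le8 .
\end{equation}

\emph{Step 2: overtaking.} Condition on $\F_T$ and assume \eqref{eq:apart}. Let $A>0$ and
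$\tau\in(0,\frac12)$. By Girsanov's theorem, change the measure so that $W$ acquires the
drift
\[
A\tau^{-1}\big(\ee(\vartheta^2)-\ee(\vartheta^1)\big)
\qquad\text{on }[T,(T+\tau)\wedge\zeta].
\]
This adds at most $CA$ to the displacement of each $u^i$, and at most $4\eps_0A$ to that of
each $\vartheta^i$. While $\operatorname{dist}(Z,2\pi\mathbb Z)\ge\delta/2$, it adds a drift
of at least $c\delta^2A/\tau$ to $u^2-u^1$.

Choose $A$ so that $c\delta^2A\ge20$. Next choose $\tau$ so small that, with new probability
at least $\frac12$, the remaining terms change each $u^i$ and $\vartheta^i$ by at most
$\delta/10$ on this interval. This is possible because those terms have bounded drifts and
bounded quadratic variation rates. Finally, require $\eps_0$ to be so small that
$8\eps_0A\le\delta/5$ and $9+CA<1/(20\eps_0)$.

On the event just described, $Z$ stays at distance at least $\delta/2$ from
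$2\pi\mathbb Z$, and neither $|u^i|$ reaches $1/(20\eps_0)$. So $u^2-u^1$ reaches $1$ by
time $T+\tau$. The density of the new measure has second moment at most $e^{4A^2/\tau}$. By
the Cauchy--Schwarz inequality, the event has probability at least
$\frac14e^{-4A^2/\tau}$ under the original measure. Since $\delta$, $A$ and $\tau$ do not
depend on $\eps_0$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(ii) and (iii)]
Suppose that there is a continuous global flow $\phi$. Choose $r_*$ so large that
Lemma~\ref{lem:two} applies for $r_0\ge r_*$ and
\[
\PP\Big(\sup_{t\le1}|\phi_t(0)|>r_*/2\Big)\le\tfrac14 .
\]
For $M_0>r_*$, let $\Gamma=[0,M_0]\times\{0\}$ and $M_t=\max_{y\in\Gamma}|\phi_t(y)|$. We
define stopping times $t_j$, starting from $t_0=0$, for as long as
\begin{equation}\label{eq:alive}
t_j<1,\qquad M_{t_j}\ge r_*,\qquad|\phi_{t_j}(0)|\le r_*/2 .
\end{equation}
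Put $r_0=M_{t_j}$. By the intermediate value theorem there are first points
$y^1,y^2\in\Gamma$ with $|\phi_{t_j}(y^1)|=r_0$ and $|\phi_{t_j}(y^2)|=r_0'$. These points
are $\F_{t_j}$-measurable. Approximating them by rational points and using the continuity
of $\phi$, we see that $\phi_t(y^i)$ solves the SDE for $t\ge t_j$. Let $t_{j+1}=t_j+\zeta$,
with $\zeta$ given by Lemma~\ref{lem:two}.

Let $\nu$ be the first index at which \eqref{eq:alive} fails. Since $G$ is decreasing,
Lemma~\ref{lem:two} shows that
\[
G(M_{t_{j\wedge\nu}})+c\sum_{i<j\wedge\nu}h(M_{t_i})
\]
is a non-negative supermartingale. On $\{\nu=\infty\}$ the numbers $M_{t_i}$ stay in the
compact interval $[r_*,\sup_{t\le1}M_t]$, so the sum diverges. Hence $\nu<\infty$ almost
surely. Since $t_{i+1}-t_i\le h(M_{t_i})$, Fatou's lemma gives
$\E[G(M_{t_\nu})+c\,t_\nu]\le G(M_0)$. Therefore
\[
\PP\big(t_\nu\ge1\text{ or }M_{t_\nu}<r_*\big)\le\frac{G(M_0)}{c\wedge G(r_*)},
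\]
which is less than $\frac12$ for large $M_0$. The only other way for \eqref{eq:alive} to
fail has probability at most $\frac14$. This contradicts $\nu<\infty$ almost surely.
\end{proof}

\begin{thebibliography}{BCMW22}

\bibitem[BC20]{BC20} I.~Bailleul and R.~Catellier. Non-explosion criteria for rough
differential equations driven by unbounded vector fields. \emph{Ann. Fac. Sci. Toulouse
Math.} 29 (2020). arXiv:1802.04605.

\bibitem[BCMW22]{BCMW22} T.~Bonnefoi, A.~Chandra, A.~Moinat and H.~Weber. A priori bounds
for rough differential equations with a non-linear damping term. \emph{J. Differential
Equations} 318 (2022). arXiv:2011.06645.

\bibitem[CES26]{CES26} D.~Chemnitz, M.~Engel and M.~Scheutzow. Stochastic flows with strong
shear -- Part I: Strong completeness and set attractors. arXiv:2610.06321 (2026).

\bibitem[CSS99]{CSS99} M.~Cranston, M.~Scheutzow and D.~Steinsaltz. Linear expansion of
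isotropic Brownian flows. \emph{Electron. Commun. Probab.} 4 (1999).

\bibitem[Dav07a]{Dav07a} A.~M.~Davie. Differential equations driven by rough paths: an
approach via discrete approximation. \emph{Appl. Math. Res. Express} (2007).
arXiv:0710.0772.

\bibitem[Dav07b]{Dav07b} A.~M.~Davie. Uniqueness of solutions of stochastic differential
equations. \emph{Int. Math. Res. Not.} (2007).

\bibitem[FIZ07]{FIZ07} S.~Fang, P.~Imkeller and T.~Zhang. Global flows for stochastic
differential equations without global Lipschitz conditions. \emph{Ann. Probab.} 35 (2007).

\bibitem[FH20]{FH20} P.~K.~Friz and M.~Hairer. \emph{A Course on Rough Paths}. Second
edition, Springer, 2020.

\bibitem[Gub10]{Gub10} M.~Gubinelli. Ramification of rough paths. \emph{J. Differential
Equations} 248 (2010).

\bibitem[HK15]{HK15} M.~Hairer and D.~Kelly. Geometric versus non-geometric rough paths.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51 (2015).

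\bibitem[HW74]{HW74} E.~Hairer and G.~Wanner. On the Butcher group and general multi-value
methods. \emph{Computing} 13 (1974).

\bibitem[Kun90]{Kun90} H.~Kunita. \emph{Stochastic Flows and Stochastic Differential
Equations}. Cambridge University Press, 1990.

\bibitem[Li94]{Li94} X.-M.~Li. Strong $p$-completeness of stochastic differential equations
and the existence of smooth flows on noncompact manifolds. \emph{Probab. Theory Related
Fields} 100 (1994).

\bibitem[LS11]{LS11} X.-M.~Li and M.~Scheutzow. Lack of strong completeness for stochastic
flows. \emph{Ann. Probab.} 39 (2011). arXiv:0908.1839.

\bibitem[LY25]{LY25} X.-M.~Li and K.~Ying. Strong completeness of SDEs and non-explosion for
RDEs with coefficients having unbounded derivatives. arXiv:2502.08799 (2025).

\bibitem[RS17]{RS17} S.~Riedel and M.~Scheutzow. Rough differential equations with unbounded
drift term. \emph{J. Differential Equations} 262 (2017).

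\bibitem[Sha16]{Sha16} A.~V.~Shaposhnikov. Some remarks on Davie's uniqueness theorem.
\emph{Proc. Edinb. Math. Soc.} 59 (2016).

\bibitem[SS17]{SS17} M.~Scheutzow and S.~Schulze. Strong completeness and semi-flows for
stochastic differential equations with monotone drift. \emph{J. Math. Anal. Appl.} 446
(2017).

\bibitem[Yin26]{Yin26} K.~Ying. Non-explosion principles for branched rough differential
equations with unbounded coefficients. arXiv:2606.09904 (2026).

\end{thebibliography}
\end{document}
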